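\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\tc}{\tilde c}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Water waves with compact vorticity]{A short construction of traveling water waves with compactly supported vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

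\begin{document}

\begin{abstract}
We give a short proof of the theorem of Shatah, Walsh, and Zeng on capillary-gravity waves in deep water that carry a point vortex or a small vortex patch. Green's function reduces the point vortex problem to one equation for the surface, to which the implicit function theorem and the Leray--Schauder principle apply directly. The patch is normalized at its center, which makes the linearized problem invertible. The proof also excludes one of the three alternatives in the global result, removes the non-degeneracy hypothesis on the vorticity function, and covers periodic patches.
\end{abstract}

\maketitle

\section{Introduction}

Two-dimensional water of infinite depth is governed by the incompressible Euler equations
\begin{equation}\label{euler}
\p_t\bv+(\bv\cdot\nabla)\bv+\nabla p+g\be_2=0,\qquad \nabla\cdot\bv=0
\end{equation}
in the region $\{x_2<1+\eta(t,x_1)\}$, together with the surface conditions
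\begin{equation}\label{bc}
\p_t\eta=v_2-\eta'v_1,\qquad p=\alpha^2\kappa(\eta),\qquad
\kappa(\eta):=-\Big(\frac{\eta'}{\langle\eta'\rangle}\Big)'=-\frac{\eta''}{\langle\eta'\rangle^3}.
\end{equation}
Here $g,\alpha>0$ and $\langle a\rangle=\sqrt{1+a^2}$. A traveling wave of speed $c$ depends on $t$ and $x_1$ only through $x_1-ct$. We take $\eta$ and $v_1$ even and $v_2$ odd in this variable, and we consider two cases:
\begin{itemize}
\item[(Loc)] $\eta$ and $\bv$ decay at infinity;
\item[(Per)] $\eta$ and $\bv$ have period $2\pi L$ in $x_1$, $\eta$ has mean zero, and $\bv$ decays with depth.
\end{itemize}

Rotational waves are usually obtained by bifurcation from a shear flow, as in the work of Constantin and Strauss \cite{CS}, and their vorticity is then spread along unbounded streamlines. Shatah, Walsh, and Zeng \cite{SWZ} constructed capillary-gravity waves whose vorticity has compact support. Their work has been extended to finite depth \cite{Var}, to dipoles \cite{Le}, to perturbations of Crapper's waves \cite{CDI}, and to internal waves \cite{DZh}. Waves whose speed or circulation is not small are treated in \cite{CVWW,SlWZ,DuZ1,DuZ2}. A survey can be found in \cite[\S6]{survey}.

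The vorticity $\omega=\p_1v_2-\p_2v_1$ will have total strength $\ep$ (per period, in the case (Per)) and be of one of two kinds:
\begin{itemize}
\item[(PtV)] a point vortex $\omega=\ep\dirac_0$, which moves with the regular part of the velocity;
\item[(VPa)] a vortex patch, meaning a continuous function supported in a small region near the origin and transported by the flow.
\end{itemize}
The purpose of this paper is to give a simpler proof of the following result. Precise statements are in Section \ref{sec:frame}.

\begin{main}
\begin{enumerate}
\item For each small $\ep\neq0$, exactly one symmetric traveling wave of small amplitude and velocity has vorticity $\ep\dirac_0$.
\item In the case \emph{(Per)}, these waves lie in a connected set of solutions along which either $\eta$ or $\bv$ is unbounded, or the surface comes arbitrarily close to the vortex.
\item For each small $\ep\neq0$, there are symmetric traveling waves of small amplitude and velocity whose vorticity has total strength $\ep$ and is supported in a small, nearly circular region below the surface.
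\end{enumerate}
\end{main}

This is the Main Theorem of \cite{SWZ}, with two improvements. Part (2) has a third alternative there, an irrotational wave with an interior stagnation point, which we exclude. Part (3) is proved there only in the case (Loc).

For parts (1) and (2), we observe that the surface determines the flow and the wave speed through linear problems. One equation remains,
\[
g\eta+\alpha^2\kappa(\eta)+\ep^2\cB(\eta)=0,
\]
where $\cB$ is of lower order. Part (1) follows from the implicit function theorem, as in \cite{SWZ}. Part (2) follows from the classical Leray--Schauder principle. This replaces the properness, Fredholm, and spectral estimates required by Kielh\"ofer's degree in \cite[\S5]{SWZ}. It also avoids the degree for Fredholm maps, by which Dai and Zhang \cite{DZh} obtained a theorem with two alternatives for internal waves.

For part (3), we solve a semilinear equation for the stream function on a fixed disk containing the patch, and we prescribe the value and the gradient of the solution at the center. The linearization is then a compact perturbation of the identity, and it is injective by an elementary comparison argument. There is no need for the conformal parametrization of the patch and the variation formula of \cite[\S4]{SWZ} (see also \cite{LWZ}), or for the Lyapunov--Schmidt reductions of \cite{SWZ,DuZ1}. No result of \cite{SWZ} is used in the proofs, and neither is the theory of the Dirichlet-to-Neumann operator.

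Several ingredients are borrowed. The description of vortex equilibria by Green's function is Kirchhoff--Routh theory \cite{Lin}, which appears in conformal variables in \cite{DuZ1}. Surface tension is used to obtain a compact fixed point problem in \cite{WW}. The absence of stagnation points in irrotational waves is a classical consequence of the maximum principle \cite{Tol}. In Section \ref{sec:patch}, the change of variables is a localized form of the partial hodograph transform \cite{KN}, the radial derivative serves as a comparison function as it does in \cite{SWZ}, and the boundary regularity comes from Angenent's parameter trick \cite{Ang}. The flattening and series expansion in the appendix are in the spirit of \cite{NR}.

Section \ref{sec:frame} contains the reduction and the precise theorems. Small waves with a point vortex and with a patch are constructed in Sections \ref{sec:point} and \ref{sec:patch}, and Section \ref{sec:global} gives the global continuation. The dependence of Green's function on the surface is treated in the appendix.

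\section{Framework and main theorems}\label{sec:frame}

Let $\T=\R$ in the case (Loc) and $\T=\R/2\pi L\mathbb Z$ in the case (Per), and put
\[
\Omega_\eta=\{x\in\T\times\R:\ x_2<1+\eta(x_1)\}.
\]
For a function $a$ on $\T$, let $[a]=a$ in the case (Loc), and let $[a]$ be $a$ minus its mean in the case (Per). We write $H^k_e$ for the even elements of $H^k(\T)$ with $[a]=a$. Throughout, $k>\frac32$ and $\Gamma(x)=\frac1{2\pi}\log|x|$.

\medskip
\noindent{\bf Stream functions.}
Write $\bv=\nabla^\perp\Psi=(-\p_2\Psi,\p_1\Psi)$, and let $f=\Psi+c(x_2-1)$ be the relative stream function. By a \emph{solution} we mean a speed $c$, a profile $\eta\in H^k_e$, and a function $\Psi$, even in $x_1$ and with $\nabla\Psi\in L^2$ away from the vortex, such that
\begin{gather}
\Delta f=\omega\ \text{ in }\Omega_\eta,\qquad f=0\ \text{ on }\p\Omega_\eta,\label{kin}\\
g\eta+\alpha^2\kappa(\eta)+\tfrac12\big[|\nabla f|^2-c^2\big]=0\ \text{ on }\p\Omega_\eta,\label{bern}\\
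\nabla(f-\ep\Gamma)(0)=0\ \text{ for (PtV)},\qquad \nabla^\perp f\cdot\nabla\omega=0\ \text{ for (VPa)}.\label{vort}
\end{gather}
These are the kinematic condition, Bernoulli's law, and the vorticity equation; they are the usual steady form of \eqref{euler}--\eqref{bc}. Since $\eta'$ is H\"older continuous, $\nabla f$ is continuous up to the surface \cite[Corollary 8.36]{GT}.

\medskip
\noindent{\bf Green's function.}
Let $G_\eta(\cdot,y)$ and $P_\eta$ vanish on $\p\Omega_\eta$ and satisfy
\[
\Delta G_\eta(\cdot,y)=\dirac_y,\quad \nabla G_\eta(\cdot,y)\in L^2\text{ away from }y,\qquad
\Delta P_\eta=0,\quad \nabla P_\eta-\be_2\in L^2 .
\]
They are constructed in Lemmas \ref{lem:per} and \ref{lem:green}. They are unique, because a harmonic function with $L^2$ gradient that vanishes on the surface is zero. (Multiply by the function and integrate; Hardy's inequality justifies a cutoff at infinity.) Put $R_\eta(x,y)=G_\eta(x,y)-\Gamma(x-y)$. For the flat surface,
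\begin{equation}\label{flat}
P_0=x_2-1,\qquad G_0(x,y)=\Gamma_\T(x-y)-\Gamma_\T\big(x-(y_1,2-y_2)\big),
\end{equation}
where $\Gamma_\T=\Gamma$ in the case (Loc) and $\Gamma_\T(x)=\frac1{2\pi}\log\big|\sin\frac{x_1+ix_2}{2L}\big|$ in the case (Per).

Let $\omega=\ep m$, where $m$ is a probability measure that is even in $x_1$ and supported near the origin. The unique solution of \eqref{kin} is
\begin{equation}\label{f}
f=cP_\eta+\ep\int G_\eta(\cdot,y)\,dm(y).
\end{equation}

\medskip
\noindent{\bf Wave speed and the Bernoulli equation.}
If $c=\ep\tc$, then near the origin
\begin{equation}\label{H}
f=\ep(\Gamma*m+H),\qquad H:=\tc P_\eta+\int R_\eta(\cdot,y)\,dm(y).
\end{equation}
The function $H$ is harmonic and even in $x_1$. We choose
\begin{equation}\label{speed}
\tc=\tc(\eta,m):=-\frac{\iint\p_{x_2}R_\eta(x,y)\,dm(x)\,dm(y)}{\int\p_2P_\eta\,dm},
\qquad\text{so that}\qquad \int\nabla H\,dm=0 .
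\end{equation}
The denominator is positive in all situations below. With this choice $f/\ep$ depends only on $(\eta,m)$, and \eqref{bern} becomes
\begin{equation}\label{red}
g\eta+\alpha^2\kappa(\eta)+\ep^2\cB(\eta,m)=0,\qquad
\cB(\eta,m):=\tfrac12\big[\,|\nabla (f/\ep)|^2(\cdot,1+\eta)-\tc^2\big].
\end{equation}

The paper \cite{SWZ} has a further unknown $\psi$. It is the surface trace of $\Psi-\ep\bG$, modulo constants, where $\bG=\Gamma_\T*m-\Gamma_\T(\cdot-2\be_2)$. By \eqref{kin},
\begin{equation}\label{psi}
\psi=-\big[c\eta+\ep\bG(\cdot,1+\eta)\big].
\end{equation}
We include $\psi$ in the statements to allow a direct comparison.

\medskip
\noindent{\bf Point vortex problem.}
For $m=\dirac_0$ we drop $m$ from the notation. In view of \eqref{f} and evenness, condition \eqref{vort} reads $c\,\p_2P_\eta(0)+\ep\,\p_{x_2}R_\eta(0,0)=0$. Hence, for every $\ep$ including $0$,
\begin{equation}\label{equiv}
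\text{the problem (PtV) is equivalent to \eqref{red} together with }c=\ep\tc(\eta).
\end{equation}

\begin{theorem}[Point vortex, local curve]\label{thm:loc}
Let $k>\frac32$. In both cases \emph{(Loc)} and \emph{(Per)}, there are $\ep_0,r_0>0$ such that, for $|\ep|<\ep_0$, the problem \emph{(PtV)} has exactly one solution with $\|\eta\|_{H^k}<r_0$. These solutions form a $C^\infty$ curve $\sC_{\rm loc}$, given by $\ep\mapsto(\eta,\psi,c)\in H^k_e\times H^k_e\times\R$, with
\[
c=\ep\tc_0+O(\ep^3),\qquad \|\psi\|_{H^k}=O(\ep^3),\qquad \|\eta-\ep^2\eta_*\|_{H^k}=O(\ep^4).
\]
Here $\eta_*=-(g-\alpha^2\p_1^2)^{-1}[\tc_0b+\frac12b^2]$ with $b=\p_2\bG(\cdot,1)$. In the case \emph{(Loc)},
\[
\tc_0=-\frac1{4\pi},\qquad \eta_*=\frac1{4\pi^2}(g-\alpha^2\p_1^2)^{-1}\frac{x_1^2-1}{(1+x_1^2)^2},
\]
and in the case \emph{(Per)},
\[
\tc_0=-\frac{\coth(1/L)}{4\pi L}=-\frac1{4\pi}\sum_{n\in\mathbb Z}\frac1{1+n^2\pi^2L^2}.
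\]
\end{theorem}

\begin{theorem}[Point vortex, global continuum]\label{thm:glob}
Let $k\ge2$ and consider the case \emph{(Per)}. The only solution of \emph{(PtV)} with $\ep=0$ is the trivial one. The curve $\sC_{\rm loc}$ lies in a connected set $\sC\subset\R\times H^k_e\times\R$ of solutions $(\ep,\eta,c)$ such that
\begin{itemize}
\item[(i)] $\sC$ is unbounded, or
\item[(ii)] $\eta(0)\to-1$ along a sequence in $\sC$.
\end{itemize}
The same alternative holds for a connected set of solutions $(\ep,\eta,\psi,c)\in\R\times H^k_e\times H^k_e\times\R$ that contains $\sC_{\rm loc}$ and on which $\eta(0)<1$.
\end{theorem}

The last assertion is stated separately because $\bG$ is singular at $2\be_2$, so that $\psi$ is a suitable unknown only while $\eta(0)<1$. Since $\ep$ is the circulation of $\bv$ and $-c\be_1$ is the relative velocity at great depth, (i) means that the profile or the velocity is unbounded.

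\medskip
\noindent{\bf Vortex patch problem.}
Fix $2\le N\le\infty$ and a function $\gamma:\R\to\R$ such that
\begin{equation}\label{gamma}
\begin{gathered}
\gamma\in C^N((-\infty,0]),\qquad \gamma>0\text{ on }(-\infty,0),\qquad \gamma=0\text{ on }[0,\infty),\\
\Delta u_0=\gamma(u_0)\text{ in }B_1,\quad u_0=0\text{ on }\p B_1\quad\text{has a negative radial solution }u_0 .
\end{gathered}
\end{equation}
One example is $\gamma(t)=j^2\max(-t,0)$ and $u_0=-J_0(jr)$, where $j$ is the first zero of the Bessel function $J_0$. For an example in $C^\infty(\R)$, solve $\Delta u_0=\omega_0:=e^{-1/(1-r^2)}$ in $B_1$ with zero boundary values. Both functions are smooth in $r^2$, and $du_0/d(r^2)>0$. Thus $\omega_0=\gamma(u_0)$ defines a smooth $\gamma$ on $[u_0(0),0]$, flat at $0$, which we extend to the left.

\begin{theorem}[Vortex patch]\label{thm:patch}
Let $k>\frac32$ and assume \eqref{gamma}. In both cases \emph{(Loc)} and \emph{(Per)}, the problem \emph{(VPa)} has a family of solutions, indexed by small $(\ep,\delta,\zeta)$ with $\delta>0$, with the following properties.
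\begin{itemize}
\item[(i)] $(\eta,\psi,c)\in H^k_e\times H^k_e\times\R$ is a $C^N$ function of the parameters up to $\delta=0$. For $\delta=\zeta=0$ it reduces to $\sC_{\rm loc}$. Moreover,
\[
\|\eta\|_{H^k}=O(\ep^2),\qquad c=\ep\big(\tc_0+O(\ep^2+\delta+|\zeta|)\big),\qquad \|\bv\|_{L^\infty}=O(|\ep|/\delta).
\]
\item[(ii)] The vorticity is Lipschitz and has total strength $\ep$. For $\ep\ne0$ its support is
\[
D=\{\zeta\be_2+\delta re^{i\theta}:\ 0\le r\le\rho(\theta)\},
\]
and $\omega\in C^{N-1}(D)$. The function $\rho$ is jointly $C^N$ in $(\theta,\ep,\delta,\zeta)$, and $\|\rho-1\|_{C^j}=O(\delta^2)$ for each finite $j\le N$.
\item[(iii)] If $\gamma\in C^\infty(\R)$, then $\omega$ is smooth. For $\delta>0$ it depends smoothly on the parameters in every Sobolev norm.
\end{itemize}
\end{theorem}

Part (3) of the Main Theorem follows on taking $\zeta=0$ and $\delta=|\ep|^{1/2}$.

\begin{remark}
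We compare Theorem \ref{thm:patch} with \cite[Theorem 2.3]{SWZ}.

(a) The hypotheses there are those in \eqref{gamma}, together with $\gamma'(0^-)<0$, the non-degeneracy of $\Delta-\gamma'(u_0)$, and $N>s+k_0+\frac12$, where $s>\frac32$ and $k_0\ge1$. Take $k=s+1$. Then $\rho$ is $C^{k_0}$ in the parameters with values in $H^s$, and $\omega\in H^1(\R^2)\cap H^{s+1/2}(D)$, as asserted there. When $\gamma'(0^-)<0$, the vorticity has a corner along a moving curve. Its smoothness in the parameters is then understood after a change of variables that fixes this curve, both there and here.

(b) We have $e^{i\theta}-ite^{2i\theta}=it+e^{i(\theta-2t\cos\theta)}+O(t^2)$. For $\zeta=\delta t$ with $t$ small, it follows that
\[
\p D=\big\{\delta(\cos\theta+t\sin2\theta,\ \sin\theta-t\cos2\theta)+O(\delta t^2+\delta^3)\big\}.
\]
The choice $t=\delta\tau$ gives the asymptotic form obtained in \cite{SWZ}, with remainder $O(\delta^3)$. The formula printed in their theorem has $\tau$ in place of $\delta\tau$. We read this as a misprint, since the coefficient in their proof is $\tilde\tau=\delta\tau$; see \cite[\S4.2]{SWZ}. For $t$ independent of $\delta$, the term $O(\delta t^2)$ cannot be dropped, because the leading curve is not a circle.
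\end{remark}

\section{Small waves with a point vortex}\label{sec:point}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
By Lemma \ref{lem:smooth}, the map
\[
(\lambda,\eta)\mapsto g\eta+\alpha^2\kappa(\eta)+\lambda\cB(\eta)
\]
is $C^\infty$ from a neighborhood of the origin in $\R\times H^k_e$ into $H^{k-2}_e$. It vanishes at the origin, where its $\eta$-derivative is the isomorphism $g-\alpha^2\p_1^2$. The implicit function theorem gives a unique small zero
\[
\eta=-\lambda(g-\alpha^2\p_1^2)^{-1}\cB(0)+O(\lambda^2),
\]
which is smooth in $\lambda$. Setting $\lambda=\ep^2$ and using \eqref{equiv} proves existence and uniqueness, as well as $c=\ep\tc(0)+O(\ep^3)$.

From \eqref{flat} we find $\tc(0)=-\p_{x_2}R_0(0,0)=\p_2\Gamma_\T(-2\be_2)=\tc_0$. Also $\bG=G_0(\cdot,0)$ vanishes on $x_2=1$. Hence $\cB(0)=[\tc_0b+\frac12b^2]$, and \eqref{psi} gives $\psi=O(\ep^3)$. In the case (Loc) we have $b=1/(\pi(1+x_1^2))$, which yields the formula for $\eta_*$.
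\end{proof}

\section{Small waves with a vortex patch}\label{sec:patch}

\subsection{Reformulation}
We work in the variable $X=(x-\zeta\be_2)/\delta\in B_2$ and write $r=|X|$. Extend $u_0$ by $u_0'(1)\log r$ for $r\ge1$. Then $u_0\in W^{3,\infty}_{\rm loc}$ solves $\Delta u_0=\gamma(u_0)$ in $\R^2$. Put $q=\gamma'(u_0)$, which is bounded and vanishes outside $B_1$, and put $Z=u_0'(r)$. Integrating and differentiating the radial equation gives
\begin{equation}\label{Z}
Z>0\ \ (r>0),\qquad Z\sim\tfrac12\gamma(u_0(0))\,r\ \ (r\to0),\qquad (rZ')'=\Big(\frac1r+rq\Big)Z .
\end{equation}

We look for solutions of $\Delta u=\gamma(u)$ close to $u_0$. Since $\gamma$ may have a corner at $0$, we parametrize $u$ so that its zero set stays fixed. Let $\vartheta$ be a smooth radial cutoff, supported in $\{\frac12<r<\frac32\}$ and equal to $1$ near $r=1$. For small $w\in W^{2,4}(B_2)\subset C^{1,1/2}(\overline B_2)$, define
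\begin{equation}\label{chart}
V=-\vartheta w\frac{\nabla u_0}{|\nabla u_0|^2},\qquad \Phi_w=\mathrm{id}+V,\qquad U_w=u_0+(1-\vartheta)w,\qquad u=U_w\circ\Phi_w^{-1}.
\end{equation}
Then $\Phi_w$ is a diffeomorphism of $B_2$ and $u\in W^{2,4}(B_2)$. Moreover $\{u<0\}=\Phi_w(B_1)$, and $u=u_0+w$ outside the support of $\vartheta$. The equation for $u$ becomes
\[
\cE(w):=(\Delta u)\circ\Phi_w-\gamma(U_w)=0 .
\]

The map $\cE$ is $C^N$ from a neighborhood of $0$ in $W^{2,4}$ into $L^4$. Indeed, by the chain rule its first term is linear in $(D^2U_w,D^2\Phi_w)$, with coefficients that are polynomials in $DU_w$ and $(D\Phi_w)^{-1}$. In the second term, $U_w$ stays away from $0$ wherever it depends on $w$, so $w\mapsto\gamma(U_w)$ is $C^N$ with values in $C(\overline B_2)$. Using $V\cdot\nabla u_0=-\vartheta w$ and $\nabla\Delta u_0=q\nabla u_0$, we find
\begin{equation}\label{lin}
\cE'(0)w=\Delta\big((1-\vartheta)w-V\cdot\nabla u_0\big)+V\cdot\nabla\Delta u_0-q(1-\vartheta)w=\Delta w-qw .
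\end{equation}

The rest of the fluid acts on the patch through a harmonic function. Let $\cH$ be the space of harmonic functions in $W^{2,4}(B_2)$, and let
\[
\Pi a=a-a(0)-\nabla a(0)\cdot X .
\]
In convolutions, functions on $B_2$ are extended by zero.

\begin{lemma}\label{lem:core}
There is a $C^N$ map $h\mapsto w(h)$, from a neighborhood of $0$ in $\cH$ into $W^{2,4}(B_2)$, with $w(0)=0$ and the following property. The function $u$ in \eqref{chart} satisfies $\Delta u=\gamma(u)=:\omega_h$ and
\begin{equation}\label{core}
u=\Gamma*\omega_h+h+\ell\ \text{ in }B_2,\qquad \ell\text{ affine},\qquad
M_h\nabla\ell=-\int\omega_h\nabla h\,dX,
\end{equation}
where $M_h=\int\omega_h\,dX>0$. This map commutes with rotations and reflections, and it depends on $h$ only through $\Pi h$. If $\gamma\in C^\infty(\R)$, then $h\mapsto u$ is $C^\infty$ with values in $W^{2,4}(B_2)$.
\end{lemma}

\begin{proof}
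Convolution with $\Gamma$ is bounded from $L^4(B_2)$ to $W^{2,4}(B_2)$ \cite[Theorem 9.9]{GT}. We take $\varphi\in L^4(B_2)$ as the unknown and solve
\[
\cE(w)=0,\qquad w=\Pi(\Gamma*\varphi+h).
\]
By \eqref{lin}, the $\varphi$-derivative at $(\varphi,h)=(0,0)$ is $\varphi\mapsto\varphi-q\,\Pi(\Gamma*\varphi)$. This is a compact perturbation of the identity, so it is invertible if it is injective.

Let $\varphi$ be in the kernel. Then $w=\Pi(\Gamma*\varphi)$ solves $\Delta w=qw$ in $\R^2$, with $w(0)=0$ and $\nabla w(0)=0$. Each real Fourier coefficient $w_n(r)$ of $w$, of order $n\ge0$, satisfies
\[
(rw_n')'=\Big(\frac{n^2}r+rq\Big)w_n,\qquad w_n=o(r),\quad w_n'=o(1)\quad\text{as }r\to0 .
\]
For $n=0$, Gronwall's inequality gives $w_0=0$. For $n\ge1$, it follows from \eqref{Z} that $a=w_n/Z$ satisfies
\[
(rZ^2a')'=\frac{n^2-1}{r}Z^2a,\qquad a\to0,\quad rZ^2a'\to0\quad\text{as }r\to0 .
\]
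If $n=1$, then $a=0$ by integration. Let $n\ge2$. Outside $B_1$ the function $\Gamma*\varphi$ is harmonic and grows at most logarithmically, so $w_n=O(r^{-n})$, whereas $Z=Z(1)/r$. Thus $a\to0$ at infinity as well. The equation excludes a positive maximum and a negative minimum, so again $a=0$. Therefore $w=0$ and $\varphi=0$.

The implicit function theorem now gives $w(h)$. The symmetries, and the dependence on $\Pi h$ alone, follow from its local uniqueness.

To prove \eqref{core}, note that $u-u_0-w$ has compact support in $B_2$, so it is the Newtonian potential of its Laplacian. Also $u_0-\Gamma*\Delta u_0$ is radial and harmonic, hence constant. Since $\Delta w=\varphi$, we obtain
\[
u-\Gamma*\Delta u=w-\Gamma*\varphi+\text{const}=h+\ell
\]
with $\ell$ affine. Now take the gradient and integrate against $\omega_h$. We have $\int\omega_h\nabla u=0$, because $\omega_h\nabla u$ is the gradient of the compactly supported function $\int_0^u\gamma$. We have $\int\omega_h\nabla(\Gamma*\omega_h)=0$, because $\nabla\Gamma$ is odd. This gives the formula for $\nabla\ell$.

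Finally, if $\gamma\in C^\infty(\R)$, the same argument applies with $\vartheta\equiv0$, that is, with $u=u_0+w$. By local uniqueness it produces the same $u$, which is therefore a smooth function of $h$.
\end{proof}

\subsection{Proof of the vortex patch theorem}

\begin{proof}[Proof of Theorem \ref{thm:patch}]
Let $h\in\cH$ be small and even in $X_1$. Let $m$ be the image of the probability measure $M_h^{-1}\omega_h\,dX$ under $X\mapsto\zeta\be_2+\delta X$. It is even in $x_1$. With $w=w(h)$, it is also the image of $\varrho\,dX$ under $Y$, where
\[
Y=\zeta\be_2+\delta\Phi_w,\qquad \varrho=M_h^{-1}\gamma(U_w)\det D\Phi_w .
\]
The continuous functions $Y$ and $\varrho$ depend in a $C^N$ manner on $(h,\delta,\zeta)$, with no restriction on the sign of $\delta$. Define $\tc$ and $H$ by \eqref{H}--\eqref{speed}, and consider the system
\begin{equation}\label{system}
g\eta+\alpha^2\kappa(\eta)+\ep^2\cB(\eta,m)=0,\qquad
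h-M_h\big(H(\zeta\be_2+\delta\,\cdot)-H(\zeta\be_2)\big)=0
\end{equation}
for the even functions $(\eta,h)\in H^k_e\times\cH$. By Lemma \ref{lem:smooth} and interior estimates for harmonic functions, the left sides form a $C^N$ map into $H^{k-2}_e\times\cH$, with even values. When $\ep=\delta=\zeta=0$, this map is $(\eta,h)\mapsto(g\eta+\alpha^2\kappa(\eta),h)$, whose derivative at the origin is invertible. Hence \eqref{system} has a unique small solution $(\eta,h)$, and it is $C^N$ in $(\ep^2,\delta,\zeta)$.

Let $\delta>0$, put $\omega=\ep m$ and $c=\ep\tc$, and define $f$ by \eqref{f}. Then \eqref{kin} and \eqref{bern} hold. By \eqref{system} and \eqref{speed},
\[
\int\omega_h\nabla h\,dX=\delta M_h^2\int\nabla H\,dm=0,
\]
so $\ell$ is constant in \eqref{core}. Comparing \eqref{core} with \eqref{H}, we find that for $X\in B_2$
\begin{equation}\label{match}
f(\zeta\be_2+\delta X)=\frac{\ep}{M_h}u(X)+\text{const},\qquad
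\omega(\zeta\be_2+\delta X)=\frac{\ep}{\delta^2M_h}\gamma(u(X)).
\end{equation}
Thus $\nabla^\perp f\cdot\nabla\omega=0$, and we have a solution. It remains to check its properties.

(i) The smoothness of $\psi$ and $c$ follows from Lemma \ref{lem:smooth}. If $\delta=\zeta=0$, then $m=\dirac_0$ and we recover $\sC_{\rm loc}$. If $\ep=0$, then $\eta=0$. This gives the estimates for $\eta$ and $c$. Near the origin, the bound on $\bv$ follows from \eqref{H} and $|\nabla\Gamma*m|\le C/\delta$. Elsewhere $\bv=O(\ep)$, by Lemma \ref{lem:green} and local Schauder estimates.

(ii) By \eqref{match}, $\omega$ is Lipschitz. In the variable $X$, the boundary of its support is $\Phi_w(\p B_1)$. This is the polar graph of
\[
\rho(\theta)=1-\frac{w(h)(e^{i\theta})}{Z(1)}=1-\frac{w(\Pi h_\theta)(\be_1)}{Z(1)},\qquad h_\theta(X):=h(e^{i\theta}X),
\]
where we used the last assertions about $w(h)$ in Lemma \ref{lem:core}. By \eqref{system},
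\[
h_\theta(X)=M_h\big(H(\zeta\be_2+\delta e^{i\theta}X)-H(\zeta\be_2)\big).
\]
So $h_\theta\in\cH$ is jointly $C^N$ in $\theta$ and the parameters. By Taylor's formula, $\Pi h_\theta$ and its $\theta$-derivatives are $O(\delta^2)$. The claims about $\rho$ follow from the chain rule. Since $u$ solves $\Delta u=\gamma(u)$ in the $C^N$ domain $\{u<0\}$ with zero boundary values, Schauder theory \cite[Theorem 6.19]{GT} shows that $u$ is $C^{N-1}$ up to the boundary. The same is then true of $\omega$.

(iii) By Lemma \ref{lem:core}, $u\in C^{1,1/2}(\overline B_2)$ is smooth in the parameters. By \eqref{system}, so is $h$, in every $C^j(\overline B_2)$. The support of $\gamma(u)$ stays in a compact subset of $B_2$. Iterating $u=\Gamma*\gamma(u)+h+\text{const}$ therefore shows that $u$ is smooth in the parameters in every $C^j(\overline B_2)$. The claim follows from \eqref{match}.
\end{proof}

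\section{Global continuation with a point vortex}\label{sec:global}

\subsection{Setting}
We are now in the case (Per), with $m=\dirac_0$. Let $E$ be the space of even functions of mean zero in $C^{1,1/2}(\T)$, and put
\[
\cO=\{\eta\in E:\ \eta(0)>-1\},\qquad K_j=\{\eta\in E:\ \|\eta\|_E\le j,\ \eta(0)\ge-1+1/j\}.
\]
We use the Leray--Schauder continuation principle \cite{LS} in the following form; see also \cite[Theorem 3.2]{Rab} and its proof.

\begin{theorem}[Leray--Schauder]\label{thm:LS}
Let $E$ be a Banach space, and let $\mathcal U$ be a bounded, relatively open subset of $[0,\infty)\times E$ containing $(0,0)$. Let $T:\overline{\mathcal U}\to E$ be continuous with relatively compact range, and suppose that $T(0,\cdot)=0$. Then the connected component of $(0,0)$ in $\{(\lambda,\eta)\in\overline{\mathcal U}:\eta=T(\lambda,\eta)\}$ meets the relative boundary of $\mathcal U$.
\end{theorem}

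\subsection{Bounds for the reduced operator}

\begin{lemma}\label{lem:per}
For every $\eta\in\cO$, the functions $P_\eta$ and $G_\eta(\cdot,0)$ exist, and $\p_2P_\eta>0$ in $\Omega_\eta$. The maps $\tc:K_j\to\R$ and $\cB:K_j\to C(\T)$ are bounded and continuous. For $n\ge1$, $\cB$ maps subsets of $K_j$ that are bounded in $C^{n,1/2}$ to bounded subsets of $C^{n-1,1/2}$.
\end{lemma}

\begin{proof}
The conformal map $\xi=e^{-i(x_1+ix_2)/L}$ sends the vortex to $\xi=1$. It sends $\Omega_\eta$, with a point added at infinite depth, onto the bounded star-shaped domain $\{|\xi|<e^{(1+\eta)/L}\}$, whose boundary is as regular as $\eta$. Let $a_1$ and $a_2$ be harmonic in this domain, with boundary values $-\eta$ and $-\Gamma(\xi-1)$. Then
\[
P_\eta=x_2-1+a_1,\qquad G_\eta(\cdot,0)=\Gamma(\xi-1)+a_2 .
\]
For $\eta\in K_j$, the distance from the vortex to the surface is bounded below. The Schauder estimates \cite[Theorems 6.6, 6.19, 8.33, 8.34]{GT} therefore bound $a_1$ and $a_2$ in $C^{n,1/2}$, up to the boundary, in terms of $j$ and $\|\eta\|_{C^{n,1/2}}$.

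By the maximum principle $P_\eta<0$. Since the surface is a graph, $\p_2P_\eta\ge0$ there. The function $\p_2P_\eta=1+L^{-1}|\xi|\,\p_{|\xi|}a_1$ is harmonic in $\xi$ and equals $1$ at $\xi=0$. It is therefore positive.

Give $K_j$ the $C^1$ topology, in which it is compact. By the bounds with $n=1$, the Arzel\`a--Ascoli theorem, and uniqueness for the Dirichlet problem, the values of $\nabla a_1$ and $\nabla a_2$ at the vortex and along the surface depend continuously on $\eta\in K_j$. In particular, $\p_2P_\eta(0)$ has a positive lower bound on $K_j$. The lemma now follows from \eqref{speed} and \eqref{red}.
\end{proof}

\subsection{Proof of the global theorem}

\begin{proof}[Proof of Theorem \ref{thm:glob}]
For $\lambda\ge0$ and $\eta\in\cO$, let $\hat\eta$ be the unique periodic solution of the linear equation
\[
-\alpha^2\langle\eta'\rangle^{-3}\hat\eta''+g\hat\eta=-\lambda\cB(\eta),
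\]
and put $T(\lambda,\eta)=[\hat\eta]\in E$. If $\eta=T(\lambda,\eta)$, then $g\eta+\alpha^2\kappa(\eta)+\lambda\cB(\eta)$ is constant. It is in fact zero, since each term has mean zero. Conversely, a solution of \eqref{red} with $\ep^2=\lambda$ has $\hat\eta=\eta$. Thus the fixed points of $T$ are exactly the solutions of \eqref{red}. Since $T(0,\cdot)=0$, it follows from \eqref{equiv} that $\ep=0$ forces $\eta=0$ and $c=0$.

The maximum principle gives $g\|\hat\eta\|_{L^\infty}\le\lambda\|\cB(\eta)\|_{L^\infty}$. By the equation and Lemma \ref{lem:per},
\begin{equation}\label{Tbound}
\|T(\lambda,\eta)\|_{C^2}\le C_j\lambda\qquad\text{for }\eta\in K_j .
\end{equation}
The same estimate applied to differences shows that $T$ is continuous. As $C^2$ is compactly embedded in $C^{1,1/2}$, Theorem \ref{thm:LS} applies on each of the sets
\[
\mathcal U_j=\{(\lambda,\eta):\ 0\le\lambda<j,\ \|\eta\|_E<j,\ \eta(0)>-1+1/j\},\qquad j\ge2 .
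\]
Let $\mathscr K$ be the component of $(0,0)$ in the set of all fixed points in $[0,\infty)\times\cO$. It meets every $\p\mathcal U_j$. Hence either $\lambda+\|\eta\|_E$ is unbounded on $\mathscr K$, or $\eta(0)\to-1$ along a sequence in $\mathscr K$.

The fixed points satisfy $\alpha^2\eta''=\langle\eta'\rangle^3(g\eta+\lambda\cB(\eta))$. By Lemma \ref{lem:per} and induction on $n$, those in $[0,j]\times K_j$ are bounded in every $C^{n,1/2}$. So the topologies of $E$ and $H^k$ agree on $\mathscr K$. Therefore
\[
\sC=\{(\ep,\eta,\ep\tc(\eta)):\ (\ep^2,\eta)\in\mathscr K\}
\]
is connected in $\R\times H^k_e\times\R$, as its halves $\ep\ge0$ and $\ep\le0$ meet at the origin. It contains $\sC_{\rm loc}$, and it satisfies (i) or (ii) because $H^k_e\subset E$.

For the last assertion, repeat the argument with the constraint $\eta(0)<1$ added to $\cO$ and $\eta(0)<1-1/j$ added to $\mathcal U_j$. Formula \eqref{psi} defines $\psi\in H^k_e$ continuously on the resulting connected set. The only new possibility is that $\eta(0)\to1$ along a sequence with $(\lambda,\eta)$ in a fixed set $[0,j]\times K_j$. Along such a sequence $c$ is bounded, and $\ep$ stays away from $0$ by \eqref{Tbound}. The function $\bG(x_1,1+\eta(x_1))$ tends to infinity at $x_1=0$ and stays bounded at $x_1=\pi L$. Hence $\psi$ is unbounded, and (i) holds.
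\end{proof}

\appendix
\section{Regularity lemmas}

Let $B_*$ be the disk about the origin of radius $\frac12$ in the case (Loc), and of radius $\min(\frac12,L)$ in the case (Per). Let $\cH_*$ be the space of bounded harmonic functions on $B_*$. For a function $f$ on $\Omega_\eta$, write $\nu f=(-\eta',1)\cdot\nabla f(\cdot,1+\eta)$.

\begin{lemma}\label{lem:green}
Let $k>\frac32$. For small $\eta\in H^k(\T)$ and $y\in B_*$, the functions $P_\eta$ and $G_\eta(\cdot,y)$ exist. The norms of $\nabla P_\eta-\be_2$ in $L^2$, and of $\nabla G_\eta(\cdot,y)$ in $L^2$ away from $y$, are locally bounded in $(\eta,y)$. Moreover,
\[
P_\eta,\ R_\eta(\cdot,y)\in\cH_*,\qquad \nu P_\eta-1,\ \nu G_\eta(\cdot,y)\in H^{k-3/2}(\T)
\]
are $C^\infty$ functions of $(\eta,y)$.
\end{lemma}

\begin{proof}
Let $\chi(x_2)$ be smooth, equal to $0$ for $x_2\le\frac34$, and equal to $1$ near $x_2=1$. The map $x\mapsto(x_1,x_2+\chi\eta)$ takes $\Omega_0$ onto $\Omega_\eta$ and is the identity for $x_2\le\frac34$. It turns Laplace's equation into $\nabla\cdot(I+Q)\nabla F=0$, where
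\[
I+Q=\begin{pmatrix}1+\chi'\eta&-\chi\eta'\\[2pt] -\chi\eta'&\dfrac{1+(\chi\eta')^2}{1+\chi'\eta}\end{pmatrix}.
\]
The matrix $Q$ is supported in $\frac34\le x_2\le1$ and vanishes for $\eta=0$. Because $H^{k-1}(\T)$ is an algebra, $Q$ is an analytic function of $\eta$ with values in $L^\infty_{x_2}H^{k-1}_{x_1}$. It therefore acts with small norm on $\mathcal Z=L^2((-\infty,1);H^{k-1}(\T))^2$.

Let $\mathbb P$ be the orthogonal projection of $L^2(\Omega_0)^2$ onto the closed subspace of gradients of functions that vanish on $x_2=1$. It commutes with horizontal translations, hence with horizontal Fourier multipliers. So it is bounded on $\mathcal Z$.

Let $F_0$ be $P_0$ or $G_0(\cdot,y)$. By \eqref{flat}, $Q\nabla F_0\in\mathcal Z$ is smooth in $(\eta,y)$. The same is then true of the Neumann series
\[
\nabla F_1:=-(I+\mathbb PQ)^{-1}\mathbb P(Q\nabla F_0)\in\mathcal Z .
\]
This field lies in the range of $\mathbb P$, so it defines a function $F_1$ that vanishes on $x_2=1$. The identity $\mathbb P\big(\nabla F_1+Q\nabla(F_0+F_1)\big)=0$ shows that
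\[
W:=(I+Q)\nabla(F_0+F_1)\qquad\text{satisfies}\qquad\nabla\cdot W=\Delta F_0 .
\]
Thus $F_0+F_1$ is $P_\eta$ or $G_\eta(\cdot,y)$ in the new coordinates, and the $L^2$ bounds follow. Since $F_1$ is harmonic for $x_2<\frac34$, Poincar\'e's inequality and the mean value property bound its norm in $\cH_*$ by $\|\nabla F_1\|_{L^2}$. This gives the assertions about $\cH_*$.

On $x_2=1$, the component $W_2$ equals $\nu P_\eta$ or $\nu G_\eta(\cdot,y)$. Let $a=W_2-1$ in the first case and $a=W_2$ in the second. In the strip $\frac34<x_2<1$, both $a\in L^2_{x_2}H^{k-1}_{x_1}$ and $\p_2a=-\p_1W_1\in L^2_{x_2}H^{k-2}_{x_1}$ are smooth in $(\eta,y)$. The inequality
\[
\Big|\frac{d}{dx_2}\|a\|^2_{H^{k-3/2}}\Big|\le2\|a\|_{H^{k-1}}\|\p_2a\|_{H^{k-2}}
\]
bounds the trace of $a$ in $H^{k-3/2}$ by these two norms. This completes the proof.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $k>\frac32$, and let $m$ be the image of $\varrho\,dX$ under $Y$, where $Y\in C(\overline B_2;B_*)$, $\varrho\in C(\overline B_2)$, and $\int\varrho=1$. Near $\eta=0$, the quantities
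\[
\tc\in\R,\qquad H\in\cH_*,\qquad \cB(\eta,m),\ \kappa(\eta)\in H^{k-2},\qquad \bG(\cdot,1+\eta)\in H^k
\]
are $C^\infty$ functions of $(\eta,Y,\varrho)$. This includes $m=\dirac_0$, for which $Y\equiv0$.
\end{lemma}

\begin{proof}
If $A(\eta,y)$ is smooth with values in a Banach space, then $\int A\,dm=\int A(\eta,Y(X))\varrho(X)\,dX$ is smooth in $(\eta,Y,\varrho)$. The denominator in \eqref{speed} equals $1$ at $\eta=0$. Lemma \ref{lem:green} therefore gives the smoothness of $\tc$, of $H$, and of $a:=\nu(f/\ep)-\tc\in H^{k-3/2}$.

Since $f$ vanishes on the surface,
\[
2\cB=\big[\langle\eta'\rangle^{-2}(2\tc a+a^2)+\tc^2(\langle\eta'\rangle^{-2}-1)\big].
\]
The functions $\langle\eta'\rangle^{-2}-1$ and $\eta'/\langle\eta'\rangle$ are convergent power series in the algebra $H^{k-1}$. In one dimension, multiplication is bounded from $H^{s_1}\times H^{s_2}$ to $H^s$ if $s_1+s_2>0$, $s\le\min(s_1,s_2)$, and $s<s_1+s_2-\frac12$ \cite[\S4.4]{RS}. For $k>\frac32$ this yields
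\[
H^{k-3/2}\cdot H^{k-3/2}\subset H^{k-2},\qquad H^{k-1}\cdot H^{k-2}\subset H^{k-2},
\]
and proves the claims for $\cB$ and $\kappa$.

Finally, $y\mapsto\Gamma_\T(\cdot-y)-\Gamma_\T(\cdot-2\be_2)$ is smooth on $B_*$, with values in every Sobolev space on the strip $\frac34<x_2<\frac54$. Composition of such a function with the graph of $1+\eta$ is smooth into $H^k$, and integration against $m$ gives the last claim.
\end{proof}

\subsection*{Notation}
\begin{itemize}
\item $B_r$ is the open disk of radius $r$ about the origin, and $\R^2$ is identified with $\mathbb C$.
\item $\dirac_y$ is the Dirac mass at $y$. The parameters $\delta$ and $\zeta$ are the approximate radius of the patch and the height of its center.
\item References to sections and theorems of \cite{SWZ} follow the arXiv version.
\end{itemize}

\end{document}
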